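\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\title{\textbf{Ends of Schreier graphs of self-replicating automaton groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\xmo}{X^{-\omega}}
\newcommand{\xo}{X^\omega}
\newcommand{\limG}{\mathcal{X}}
\newcommand{\lims}{\mathscr{J}}
\newcommand{\tile}{\mathscr{T}}
\newcommand{\nucl}{\mathcal{N}}
\newcommand{\gr}{\Gamma}
\newcommand{\germ}{\widetilde{\Gamma}}
\newcommand{\Ends}{\#\mathrm{Ends}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ic}{\operatorname{ic}}

\newtheorem{theor}{Theorem}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\begin{document}
\maketitle

\begin{abstract}
Bondarenko, D'Angeli and Nagnibeda determined the number of ends of the orbital Schreier graphs $\gr_w$ of groups generated by bounded automata. We remove the boundedness assumption. For a self-replicating group generated by an arbitrary finite automaton, almost every $\gr_w$ has one end, unless the group is contracting and its limit space is a circle or an interval. We list the exceptional groups; each of them is conjugate to a group generated by a bounded automaton. For every contracting self-replicating automaton group we construct finite automata that determine the number of ends of each Schreier graph and each graph of germs, and we prove that only finitely many of these graphs have more than two ends. Applications to local cut-points of limit spaces are given.
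\end{abstract}

\tableofcontents

\section{Introduction}

A finite invertible automaton over an alphabet $X$ generates a group $G$ of transformations of the space $\xo$ of right-infinite words. The orbit of each $w\in\xo$ carries a Schreier graph $\gr_w$. If $G$ is contracting, it also has a limit space $\lims$; for iterated monodromy groups of post-critically finite rational maps this is the Julia set \cite{Nek}. The geometry of the graphs at infinity reflects the local topology of $\lims$. The simplest invariant on the side of graphs is the number of ends, and its counterpart on the side of $\lims$ is the presence of local cut-points.

For groups generated by bounded automata these invariants were studied by Bondarenko, D'Angeli and Nagnibeda \cite{BDN}. They expressed the number of ends of $\gr_w$ through sofic subshifts, proved that only finitely many of the graphs have more than two ends, and listed the bounded automata for which almost all $\gr_w$ have two ends. Over two letters their list consists of the adding machine and the groups of \v{S}uni\'c \cite{Sunic}, in agreement with a theorem of Nekrashevych and \v{S}uni\'c on the tent map \cite[Theorem~5.5]{IMG}. The method of \cite{BDN} depends on the finiteness of the post-critical set, which is equivalent to boundedness.

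More recently, Matte Bon, Nekrashevych and Zheng \cite[Theorem~B]{MNZ} considered all finitely generated contracting self-replicating groups. They proved that the supremum of the number of ends of the graphs of germs is finite, and that it equals the largest number of components of a punctured connected neighbourhood in the limit $G$-space. From this they derived a criterion for Property FW. In another direction, Bartholdi \cite{Bar} used B\"uchi automata to decide many properties of bounded actions.

The aim of this paper is to find the number of ends of a typical Schreier graph with no restriction on the activity of the automaton and without assuming contraction, and to find the number of ends of every Schreier graph in the contracting case. We assume only that the group is self-replicating. This property follows from the standing assumptions of \cite[Section~3.1]{BDN}, namely that the tile graphs are connected and every state has an incoming arrow. Some assumption of this kind is needed for the classification (see Section~\ref{sec_examples}), and we do not treat level-transitive groups that are not self-replicating.

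\subsection*{Plan of the paper and main results}

Let $G$ be a self-replicating group generated by a finite automaton. We prove the following.

\begin{itemize}
\item Almost all graphs $\gr_w$ have one end, or almost all have two. The second case occurs if and only if $G$ is contracting and its limit space is a circle or an interval. Up to conjugation, $G$ is then generated by an adding machine or is a folding group in the sense of Definition~\ref{def_folding} (Theorem~\ref{th_main}). In particular, if $G$ is not contracting, then almost all $\gr_w$ have one end.

\item If $G$ is contracting, then for every $k$ the set of $w$ such that $\gr_w$ has $k$ ends is recognized by a computable B\"uchi automaton. The same holds for graphs of germs, where the answer is given by sofic subshifts (Theorem~\ref{th_regular}).

\item If $G$ is contracting, then only finitely many Schreier graphs and graphs of germs have more than two ends (Theorem~\ref{th_three}).

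\item If $G$ is contracting and $\lims$ is neither a circle nor an interval, then almost no point of $\lims$ is a local cut-point (Theorem~\ref{th_cut}). It is decidable whether the limit $G$-space has a local cut-point (Corollary~\ref{cor_decide}).
\end{itemize}

Section~\ref{sec_prelim} fixes the notation. In Section~\ref{sec_contracting} we replace each Schreier graph of a contracting group by a graph of bounded width with the same number of ends. Section~\ref{sec_typical} proves the classification. Its main step turns an almost sure statement into a uniform one: two ends almost surely force balls of one fixed radius to separate the ends. Contraction is deduced from this. Section~\ref{sec_cut} deals with cut-points, and Section~\ref{sec_examples} contains examples.

\section{Preliminaries}\label{sec_prelim}

Our general reference is \cite{Nek}.

\subsection{Self-similar groups and automata}

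Let $X$ be an alphabet with $d\geq2$ letters. We write $\mu$ for the uniform measure on $\xo$ and $\sigma$ for the map deleting the first letter. For a left-infinite word $\xi=\ldots x_2x_1\in\xmo$ we put $\xi_n=x_n\ldots x_1$.

A group $G$ acting faithfully on $X^*$ is \emph{self-similar} if for all $g\in G$ and $v\in X^*$ there is a \emph{restriction} $g|_v\in G$ with $g(vu)=g(v)g|_v(u)$ for all $u$. It is an \emph{automaton group} if it has a finite generating set $S$ closed under restrictions. We always assume $1\in S=S^{-1}$. The balls $S^r$ are then closed under restrictions too. We view such sets as automata, with an arrow from $g$ to $g|_x$ labeled $x|g(x)$.

\begin{defi}
A self-similar group $G$ is \emph{self-replicating} if for all $x,y\in X$ and $h\in G$ there is $g\in G$ with $g(x)=y$ and $g|_x=h$.
\end{defi}

\emph{Except in Section~\ref{sec_examples}, $G$ denotes a self-replicating automaton group.} By induction, the letters $x,y$ in the definition can be replaced by words of equal length. Hence sequences differing in finitely many letters lie in one orbit, all orbits in $\xo$ are infinite, and the action on $(\xo,\mu)$ is ergodic.

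The group is \emph{contracting} if there is a finite set that contains $g|_v$ for every $g\in G$ and all sufficiently long $v$. The smallest such set is the \emph{nucleus} $\nucl$. It is symmetric and closed under restrictions, each of its states has an incoming arrow, and it generates $G$ \cite[Proposition~2.11.3]{Nek}.

The set $X\cdot G$ of formal products $x\cdot g$ has commuting left and right actions of $G$, the left one being $h\cdot(x\cdot g)=h(x)\cdot h|_xg$. Choose elements $m_x=x\cdot g_x$, $x\in X$. If $g\cdot m_x=m_y\cdot h$, declare $g(x)=y$ and $g|_x=h$. This defines a new self-similar action, conjugate to the original one by an automorphism of the tree $X^*$ \cite[Section~2.3]{Nek}. Actions related in this way, up to renaming the letters, are called \emph{equivalent}.

\subsection{Schreier graphs and graphs of germs}

We identify a transitive $G$-set $Z$ with its Schreier graph, which has an edge from $z$ to $sz$ for every $s\in S$. Closed balls are denoted by $B(z,r)$, and $\ic(\gr)$ is the number of infinite components of a graph $\gr$. The number of ends $\Ends(Z)$ is the supremum of $\ic(Z\setminus F)$ over finite sets $F$. It does not depend on $S$.

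For $w\in\xo$ let $G_w$ be the stabilizer of $w$, and let $G_w^0$ consist of those $g\in G_w$ whose restriction at some prefix of $w$ is trivial. The \emph{Schreier graph} of $w$ is $\gr_w=G/G_w$, identified with the orbit $Gw$. The \emph{graph of germs} is $\germ_w=G/G_w^0$. It is a regular covering of $\gr_w$ with deck group $G_w/G_w^0$. If $G$ is contracting, this group has order at most $|\nucl|$, since distinct germs have distinct restrictions at all long prefixes of $w$.

We call $w$ \emph{regular} if $G_w=G_w^0$; this is weaker than regularity in \cite{BDN}. The next lemma is well known (compare \cite{KSS}).

\begin{lemma}\label{lem_reset}
Let $F\subset G$ be finite and closed under restrictions. There is a word $v$ such that, if $f\in F$ fixes a word $u$ containing $v$, then $f|_u=1$. Consequently, every sequence containing all finite words is regular, and almost all sequences are regular.
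\end{lemma}
\begin{proof}
Start with the empty word $v$ and run through the elements $f\in F$. If $f(v)=v$ and $f|_v\neq1$, append to $v$ a word moved by $f|_v$. In the end every $f\in F$ either moves $v$ or satisfies $f|_v=1$. For $u=u'vu''$ apply this to $f|_{u'}$. For the last statement take $F=S^r$ for all $r$.
\end{proof}

For a transitive $G$-set $Z$, the formula $g(x,z)=(g(x),g|_xz)$ makes $X\times Z$ a transitive $G$-set. We denote the projection $X\times Z\to Z$ by $\sigma$ as well. Comparing stabilizers gives $\gr_w=X\times\gr_{\sigma w}$ and $\germ_w=X\times\germ_{\sigma w}$.

\begin{lemma}\label{lem_qi}
There is an integer $\ell\geq1$ such that for every $Z$ and all $a,b\in X\times Z$
\[
\dist(\sigma a,\sigma b)\leq\dist(a,b)\leq\ell\max\{1,\dist(\sigma a,\sigma b)\}.
\]
In particular, $\sigma$ induces a bijection between the ends of $X\times Z$ and of $Z$.
\end{lemma}
\begin{proof}
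The first inequality holds because $S$ is closed under restrictions. For the second, take $\ell$ such that for all $x,y\in X$ and $s\in S$ some $g\in S^\ell$ satisfies $g(x)=y$ and $g|_x=s$.
\end{proof}

\subsection{Limit spaces}\label{sec_limit}

Let $G$ be contracting. The \emph{limit $G$-space} $\limG$ is the quotient of $\xmo\times G$ in which $\xi\cdot g$ and $\xi'\cdot g'$ are identified if some left-infinite path in $\nucl$ is labeled $\xi|\xi'$ and ends in $g'g^{-1}$. It is locally compact, metrizable, connected and locally connected, and $G$ acts on it from the right properly and cocompactly \cite[Chapter~3]{Nek}. The \emph{limit space} is $\lims=\limG/G$. We write $\pi:\limG\to\lims$ for the projection, and give $\lims$ the image of the uniform measure on $\xmo$.

By Lemma~\ref{lem_reset} applied to $\nucl$, the point $[\xi\cdot g]$ has trivial stabilizer if $\xi$ contains all finite words. So points with trivial stabilizer are dense in $\limG$.

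For $m=x\cdot h$ put $[\xi\cdot g]\otimes m=[\xi\, g(x)\cdot g|_xh]$. The map $\eta\mapsto\eta\otimes m$ is continuous, $(\eta\otimes m)\cdot g=\eta\otimes(m\cdot g)$, and every point of $\limG$ has the form $\eta\otimes m$. Splitting off the last arrow of a left-infinite path shows that
\begin{equation}\label{eq_tensor}
\eta\otimes m=\eta'\otimes m'\quad\Longleftrightarrow\quad \eta=\eta'\cdot g\ \text{ and }\ m'=g\cdot m\ \text{ for some }g\in G.
\end{equation}
The same statements hold with words of a fixed length in place of letters.

\section{Ends of Schreier graphs of contracting groups}\label{sec_contracting}

\subsection{Technical assumptions}\label{sec_assumptions}

In this section $G$ is contracting and $S=\nucl$. We replace $X$ by a power $X^L$ so that $(st)|_x\in\nucl$ for all $s,t\in\nucl$ and $x\in X$. This does not change the graphs $\gr_w$ and $\germ_w$, and it gives
\begin{equation}\label{eq_half}
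\dist(\sigma a,\sigma b)\leq\lceil\dist(a,b)/2\rceil .
\end{equation}
The nucleus and the numbers $L,\ell$ can be found from a generating automaton by exhaustive search, since the word problem in automaton groups is decidable. We put $R=2\ell+1$.

The symbol $\Lambda_w$ stands either for $\gr_w$ throughout or for $\germ_w$ throughout. Its root is $o$, and $H_w$ is the stabilizer of the root. The following lemma takes the place of the connectedness of tile graphs assumed in \cite{BDN}.

\begin{lemma}\label{lem_cell}
For every transitive $G$-set $Z$, every $z\in Z$ and every $n$, the set $\sigma^{-n}(z)$ lies in a connected subgraph $P$ of $X^n\times Z$ with $\sigma^n(P)\subset B(z,2\ell)$.
\end{lemma}
\begin{proof}
Put $P_0=\{z\}$ and let $P_{k+1}$ be the $\ell$-neighbourhood of $\sigma^{-1}(P_k)$. By Lemma~\ref{lem_qi} and induction, $P_k$ is connected and contains $\sigma^{-k}(z)$. Given $a_n\in P_n$, choose successively $a_k\in P_k$ with $\dist(\sigma a_{k+1},a_k)\leq\ell$. Descending induction on $k$, using \eqref{eq_half}, gives $\dist(\sigma^{n-k}a_n,a_k)\leq2\ell$. Take $k=0$ and $P=P_n$.
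\end{proof}

\subsection{The number of ends and infinite components of shell graphs}

Fix $w=x_1x_2\ldots$ and let $Z_n=\Lambda_{\sigma^nw}$, with root $o_n$. Put
\[
B_n=B(o_n,R)\subset Z_n,\qquad W_n=\sigma^{-1}(B_{n+1})\setminus B_n\subset Z_n,\qquad F_n=\sigma^{-n}(B_n)\subset Z_0 .
\]
By \eqref{eq_half}, the set $F_{n+1}$ contains $F_n$ and all its neighbours. So the finite sets $F_n$ exhaust $Z_0$, and $F_{n+1}\setminus F_n=\sigma^{-n}(W_n)$. The sets $\sigma^{-n}(z)$, for $n\geq0$ and $z\in W_n$, therefore partition $Z_0\setminus F_0$. We call them \emph{cells}.

\begin{defi}
The \emph{shell graph} $Q(w)$ is obtained from $Z_0\setminus F_0$ by collapsing every cell to a vertex.
\end{defi}

Its vertex set is $\bigsqcup_n W_n$. Every state of $\nucl$ has an incoming arrow, so every edge of $Z_n$ is the image of an edge of $Z_0$. Hence the edges of $Q(w)$ are as follows:
\begin{itemize}
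\item two vertices of $W_n$ are adjacent if they are adjacent in $Z_n$;
\item $z\in W_n$ is adjacent to $z'\in W_{n+1}$ if $\sigma(sz)=z'$ for some $s\in\nucl$.
\end{itemize}
In particular, the subgraph spanned by $\bigsqcup_{k\geq n}W_k$ is $Q(\sigma^nw)$. Each of its components meets $W_n$, because $Z_0$ is connected.

\begin{prop}\label{prop_shell}
The sequence $\ic(Q(\sigma^nw))$ is non-decreasing, and
\[
\Ends(\Lambda_w)=\lim_{n\to\infty}\ic(Q(\sigma^nw))\leq d\,|\nucl|^R .
\]
Moreover, $\ic(Q(w))\leq\ic(\Lambda_w\setminus B(o,R))$.
\end{prop}
\begin{proof}
Deleting the finite set $W_n$ cannot decrease the number of infinite components, and this number is at most $|W_n|\leq d|\nucl|^R$.

The preimage of an infinite component of $Q(\sigma^nw)$ is an infinite union of components of $Z_0\setminus F_n$. There are only finitely many of those, so one of them is infinite. Thus $\ic(Q(\sigma^nw))\leq\ic(Z_0\setminus F_n)\leq\Ends(Z_0)$. The case $n=0$ is the last assertion.

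Conversely, let $F\subset Z_0$ be finite. By \eqref{eq_half} there is $n$ such that $\sigma^k(F)\subset B(o_k,1)$ for all $k\geq n$. A vertex $z\in W_k$ is at distance at least $2\ell+2$ from $o_k$. So for $k\geq n$ the connected subgraph given by Lemma~\ref{lem_cell} avoids $F$, and the cell of $z$ lies in one component of $Z_0\setminus F$. The same is then true for the preimage of each component of $Q(\sigma^nw)$. An infinite component of $Z_0\setminus F$ contains infinitely many cells, and hence contains the preimage of an infinite component of $Q(\sigma^nw)$. Therefore $\ic(Z_0\setminus F)\leq\ic(Q(\sigma^nw))$.
\end{proof}

The existence of a uniform bound on the number of ends is already contained in \cite[Theorem~B]{MNZ}. What we need is the explicit form of $Q(w)$.

\subsection{Finite automata to determine the number of ends}

A subset of $\xo$ is \emph{$\omega$-regular} if it is recognized by a B\"uchi automaton. We use the following classical facts \cite{Thomas}. These sets are effectively closed under Boolean operations, and their emptiness is decidable. Each of them is a finite union of sets $UV^\omega$, where $U,V$ are nonempty sets of finite words and $V$ does not contain the empty word. Finally, by B\"uchi's theorem, a set is effectively $\omega$-regular if it is defined by a monadic second-order sentence. Such a sentence may use the order of positions, the letters at positions, and quantifiers over positions and sets of positions.

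A \emph{sofic subshift} is the set of labels of right-infinite paths in a finite labeled graph.

\begin{theor}\label{th_regular}
Let $G$ be a contracting self-replicating automaton group and let $k\geq1$.
\begin{enumerate}
\item The sets $\{w:\Ends(\gr_w)=k\}$ and $\{w:\Ends(\germ_w)=k\}$ are $\omega$-regular.
\item There is a sofic subshift $\mathscr{R}_k$ such that $\germ_w$ has at least $k$ ends if and only if $w\in X^*\mathscr{R}_k$. For regular $w$ the same criterion applies to $\gr_w$.
\end{enumerate}
The B\"uchi automata and the subshifts can be computed from a generating automaton of $G$.
\end{theor}
\begin{proof}
Put $Y_k=\{w:\ic(Q(w))\geq k\}$. By Proposition~\ref{prop_shell}, we have $\sigma Y_k\subset Y_k$, and $\Lambda_w$ has at least $k$ ends exactly when $w\in X^*Y_k$. We show that $Y_k$ is $\omega$-regular.

Write $H_n=H_{\sigma^nw}$. For a fixed $g\in G$, the condition $g\in H_n$ is a monadic second-order formula in the position $n$. It says that the run of the finite automaton of $g$ on $\sigma^nw$ uses only labels of the form $x|x$ and, in the case of germs, reaches the state $1$.

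By Lemma~\ref{lem_qi}, each vertex of $W_n$ equals $go_n$ for some $g\in\nucl^{\ell R}$. Call $(n,g)$ a \emph{name} of this vertex. For $g,g'\in\nucl^{\ell R}$ we have:
\begin{itemize}
\item $(n,g)$ is a name if and only if $g\notin\nucl^RH_n$ and $g|_{x_{n+1}}\in\nucl^RH_{n+1}$;
\item names $(n,g)$ and $(n,g')$ denote equal or adjacent vertices if and only if $sg\in g'H_n$ for some $s\in\nucl$;
\item names $(n,g)$ and $(n+1,g')$ denote adjacent vertices if and only if $(sg)|_{x_{n+1}}\in g'H_{n+1}$ for some $s\in\nucl$.
\end{itemize}
These are finite Boolean combinations of conditions of the above kind and conditions on $x_{n+1}$. The graph $Q(w)$ has finitely many components. So $w\in Y_k$ if and only if there are $k$ disjoint infinite sets of names, each closed under passing to names of equal or adjacent vertices. A set of names is a finite tuple of sets of positions, so this is a monadic second-order sentence. Item 1 follows, since $\omega$-regularity over $X^L$ and over $X$ are the same property.

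For item 2 take $\Lambda_w=\germ_w$ and let $\mathscr{R}_k$ be the closure of $Y_k$. Delete from a B\"uchi automaton for $Y_k$ all states that lie on no accepting run. As $\mathscr{R}_k$ is closed and shift-invariant, it is the set of labels of right-infinite paths in the remaining graph. It remains to show that $\germ_w$ has at least $k$ ends for every $w\in\mathscr{R}_k$.

Let $w^{(i)}\in Y_k$ converge to $w$. Passing to a subsequence, we may assume that the indicator functions of the subgroups $G^0_{w^{(i)}}$ converge pointwise to that of a subgroup $H$. Then $G_w^0\leq H\leq G_w$, and the rooted graphs $\germ_{w^{(i)}}$ converge locally to $G/H$. In each of them there are $k$ vertices at distance $R+1$ from the root that lie in distinct infinite components of the complement of the $R$-ball. This property passes to the limit. Thus $G/H$ has at least $k$ ends, and so does its finite covering $\germ_w$.

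To return from $X^L$ to the original alphabet, take the union of the first $L$ shifts of $\mathscr{R}_k$. This is allowed because the number of ends is shift-invariant.
\end{proof}

\subsection{Graphs with more than two ends}

The next proof uses trifurcation points, in the manner of Burton and Keane \cite{BK}.

\begin{theor}\label{th_three}
Let $G$ be a contracting self-replicating automaton group. The sequences $w$ for which $\gr_w$ or $\germ_w$ has more than two ends form finitely many orbits, and all of them are eventually periodic.
\end{theor}
\begin{proof}
Call a vertex $z$ of $\Lambda_w$ a \emph{trifurcation} if $\ic(\Lambda_w\setminus B(z,R))\geq3$. We claim that $\Lambda_w$ has finitely many trifurcations. It has finitely many ends, so some finite connected set $F$ separates all of them from each other. If $B(z,R)$ misses $F$, then it lies in one component $C$ of $\Lambda_w\setminus F$. The complement of $C$ is connected and contains all ends except at most one. Hence $z$ is not a trifurcation, and the claim follows.

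If $w'\in Gw$, then $\Lambda_{w'}$ is the graph $\Lambda_w$ rooted at a vertex lying over $w'$. If also $w'\in Y_3$, this vertex is a trifurcation by Proposition~\ref{prop_shell}. So $Y_3$ meets every orbit in a finite set.

Write $Y_3$ as a finite union of sets $UV^\omega$. Suppose that $p,q\in V$ and $pq\neq qp$, and take $u\in U$. The sequences $u(pq)^jqp(pq)^\omega$, $j\geq0$, are distinct elements of $Y_3$, and any two differ in finitely many letters. They lie in one orbit, which is a contradiction. Hence the words of $V$ commute, so they are powers of a single word $v$. Thus $X^*Y_3$ lies in a finite union of sets $X^*v^\omega$, and each of these meets at most $|v|$ orbits.
\end{proof}

\section{Ends of typical Schreier graphs}\label{sec_typical}

In this section $G$ is any self-replicating automaton group. Contraction is not assumed.

\subsection{The number of ends almost surely}

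The following statement is a direct consequence of known results on cost. See \cite{Gri} for a discussion of cost for actions on rooted trees.

\begin{prop}\label{prop_one_two}
Either almost all graphs $\gr_w$ have one end, or almost all have two ends.
\end{prop}
\begin{proof}
By ergodicity and \cite[Proposition~6.10]{AL}, the number of ends is almost surely a constant, equal to $1$, $2$ or $\infty$. Gaboriau \cite[Corollaire~IV.24]{Gab} proved that an ergodic probability measure preserving relation has cost greater than $1$ if it has a graphing of finite cost whose graphs almost surely have infinitely many ends.

Fix $v_0\in X^n$. The orbit relation of $G$ is generated by the partial maps $vu\mapsto v_0u$ for $v\in X^n\setminus\{v_0\}$, together with the maps $v_0u\mapsto v_0s(u)$ for $s\in S$. Their domains have total measure at most $1+|S|d^{-n}$. As $n$ is arbitrary, the cost is at most $1$.
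\end{proof}

\subsection{Two ends almost surely}

Let $X=\{1,\ldots,d\}$. An \emph{adding machine} is a transformation $a$ that permutes the letters by the cycle $(1,2,\ldots,d)$ and satisfies $a|_x=1$ for $x<d$ and $a|_d\in\{a,a^{-1}\}$.

\begin{defi}\label{def_folding}
A self-similar group is a \emph{folding group} if it is generated by two finite subgroups $A_0,A_1$ and there is an alternating sequence $\varepsilon_0,\ldots,\varepsilon_d\in\{0,1\}$ with the following properties.
\begin{enumerate}
\item For $0<j<d$, the group $A_{\varepsilon_j}$ has $\{j,j+1\}$ as an orbit on $X$, and its elements have trivial restrictions at $j$ and $j+1$.
\item The group $A_{\varepsilon_0}$ fixes the letter $1$, and $g\mapsto g|_1$ maps it onto $A_0$.
\item The group $A_{\varepsilon_d}$ fixes the letter $d$, and $g\mapsto g|_d$ maps it onto $A_1$.
\end{enumerate}
\end{defi}

These conditions describe the action of $A_0$ and $A_1$ on every letter. For instance, the Grigorchuk group is a folding group with $d=2$, $A_0=\{1,a\}$, $\varepsilon=(1,0,1)$, and $A_1$ the four-element group of directed generators. Adding machines and folding groups are the groups that arise in the classification of \cite{BDN}, written here without passing to a power of the alphabet.

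\begin{theor}\label{th_main}
Let $G$ be a self-replicating group generated by a finite automaton. The following conditions are equivalent.
\begin{enumerate}
\item Almost all Schreier graphs $\gr_w$ have two ends.
\item The group $G$ is contracting, and its limit space is a circle or an interval.
\item The action of $G$ is equivalent to that of a group generated by an adding machine or of a folding group.
\item For some finite generating set, every $\gr_w$ is a line or a ray, up to loops and multiple edges.
\end{enumerate}
If they fail, then almost all $\gr_w$ have one end. If they hold, then $G$ is conjugate to a group generated by a bounded automaton.
\end{theor}

The implication $1\Rightarrow2$ occupies Sections~\ref{sec_uniform} and~\ref{sec_contraction}. The proof is completed in Section~\ref{sec_classification}.

We use the mass transport principle: for a Borel function $F\geq0$ on pairs of points of the same orbit,
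\[
\int\sum_{u\in Gw}F(w,u)\,d\mu(w)=\int\sum_{u\in Gw}F(u,w)\,d\mu(w).
\]
It implies that the orbits meeting a given Borel set in a finite nonempty set have measure zero.

\subsection{Separating balls of uniform radius}\label{sec_uniform}

Assume that almost all $\gr_w$ have two ends. For such $w$ let $\kappa(w)$ be the least $r\geq0$ such that $B(w,r)$ separates the two ends. The first half of the next proof is the usual argument for the linear growth of two-ended unimodular graphs (compare \cite{BH}).

\begin{lemma}\label{lem_ratio}
For almost every $w$, the ratio $\dist(\sigma w,\sigma u)/\dist(w,u)$ tends to $1/d$ as $u\to\infty$ in $\gr_w$.
\end{lemma}
\begin{proof}
Choose $r_0$ with $\mu\{\kappa\leq r_0\}>0$. A regular point lies in a cylinder that each element of $S^{2r_0+1}$ either fixes pointwise or moves off itself. So $\{\kappa\leq r_0\}$ contains a Borel set $\Delta$ of positive measure whose points are at distance more than $2r_0+1$ from each other. By ergodicity, $\Delta$ meets almost every orbit.

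Fix such an orbit and one of its ends $e$. For $z\in\Delta$ in this orbit, let $C^+(z)$ and $C^-(z)$ be the infinite components of the complement of $B(z,r_0)$, where $C^+(z)$ contains $e$. Another point $z'\in\Delta$ cannot lie in a finite component, since its ball would not separate the ends. If $z'\in C^+(z)$, then the connected set $C^-(z)\cup B(z,r_0)$ lies in $C^-(z')$. So the points of $\Delta$ in the orbit are linearly ordered by inclusion of the sets $C^-(z)$.

A path between two of them meets the balls around all intermediate ones, so intervals in this order are finite. By mass transport there is almost surely no first or last point. Given $z$, enumerate the points in order as $z_k$, $k\in\mathbb{Z}$, with $z_0=z$. The sets $\Pi_k=C^-(z_{k+1})\setminus C^-(z_k)$ are connected and contain no end, so they are finite. They partition the orbit, $z_k\in\Pi_k$, and
\[
\dist(z_k,z_{k+1})\leq|\Pi_k|+r_0,\qquad \dist(z_0,z_k)\geq|k|.
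\]

Give the set of pairs $(z,e)$ the product of $\mu|_\Delta$ and the counting measure. The map $T(z,e)=(z_1,e)$ is a bijection that moves points within their orbits, so it preserves this finite measure. By mass transport, $|\Pi_0|$ has integral $2$.

Put $\rho(w,u)=\dist(\sigma w,\sigma u)$. This pseudometric is at most $\dist$. Apply the ergodic theorems of Birkhoff and Kingman \cite{Kingman} to $T$ and to $T^{-1}$; they give the same limits in both directions. For almost every $(z,e)$, the averages of $|\Pi_k|$ converge to some $b\in[1,\infty)$, and
\[
\dist(z,z_k)/|k|\to a,\qquad \rho(z,z_k)/|k|\to a'\qquad (k\to\pm\infty).
\]
Here $1\leq a<\infty$, and $a'\geq a/\ell>0$ by Lemma~\ref{lem_qi}. Since $|\Pi_k|=o(|k|)$, these limits are unchanged if $z_k$ is replaced by any vertex of $\Pi_k$, and $z$ by any fixed vertex $w$ of the orbit. Hence $\rho(w,u)/\dist(w,u)\to a'/a$, and
\[
\frac{|B(w,r)|}{r}\to\frac{2b}{a},\qquad \frac{|\{u:\rho(w,u)\leq r\}|}{r}\to\frac{2b}{a'}\qquad(r\to\infty).
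\]
By ergodicity, the first of these two limits is almost surely a constant $\theta>0$. The set in the second is $\sigma^{-1}B(\sigma w,r)$, which has $d|B(\sigma w,r)|$ elements. As $\sigma$ preserves $\mu$, the second limit is $d\theta$. Therefore $a'/a=1/d$.
\end{proof}

\begin{prop}\label{prop_uniform}
The function $\kappa$ is essentially bounded.
\end{prop}
\begin{proof}
For an integer $M$ consider the set
\[
Y=\{w:\sigma B(w,M+3\ell)\subset B(\sigma w,M)\}.
\]
By Lemma~\ref{lem_ratio}, we can fix $M$ so that $\mu(Y)>1/2$. Membership of $w=x\,\sigma w$ in $Y$ is guaranteed by finitely many equalities $g|_x(\sigma w)=h(\sigma w)$. If $\sigma w$ is regular, they persist in a neighbourhood of $w$. So by Lemma~\ref{lem_reset} the set $Y$ contains a set $Y'$ with $\mu(Y')>1/2$ that is a union of cylinders of some length $m$.

We claim that, whenever $\gr_w$ has two ends,
\begin{align}
\kappa(w)&\geq\kappa(\sigma w)-\ell, \label{eq_down}\\
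\kappa(w)&\geq\kappa(\sigma w)+2\ell\qquad\text{if }w\in Y\text{ and }\kappa(\sigma w)>M. \label{eq_up}
\end{align}
Let $r=\kappa(\sigma w)$; we may assume $r\geq1$. There is a two-sided path $(u_i)$ joining the ends of $\gr_{\sigma w}$ with $\dist(\sigma w,u_i)\geq r$ for all $i$. Fix a letter $x$ and join $xu_i$ to $xu_{i+1}$ by a path of length at most $\ell$. By Lemma~\ref{lem_qi}, the resulting path joins the ends of $\gr_w$. It must meet $B(w,\kappa(w))$, so
\[
\kappa(w)\geq\min_i\dist(w,xu_i)-\ell .
\]
We always have $\dist(w,xu_i)\geq r$, which proves \eqref{eq_down}. Suppose that $w\in Y$ and $r>M$. Then a geodesic from $w$ to $xu_i$ is longer than $M+3\ell$, and $\sigma$ maps its vertex at distance $M+3\ell$ from $w$ into $B(\sigma w,M)$. Hence $r\leq M+\dist(w,xu_i)-(M+3\ell)$, which proves \eqref{eq_up}.

Now choose $u\in\xo$ and $\xi\in\xmo$ independently and uniformly. Each sequence $\xi_nu$ has distribution $\mu$. Put $\delta_n=2\ell$ if $n\geq m$ and $\xi_nu\in Y'$, and put $\delta_n=-\ell$ otherwise. The point is that $\delta_n$ \emph{does not depend on $u$}.

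For $n\geq m$ the sequence $(\delta_n)$ is stationary and ergodic with positive mean. So $\delta_1+\dots+\delta_n\to+\infty$ almost surely. Hence there are $c\geq0$ and a set $\Xi\subset\xmo$ of positive measure on which these sums tend to infinity and never fall below $-c$. If $\kappa(u)>M+c$ and $\xi\in\Xi$, then induction with \eqref{eq_down} and \eqref{eq_up} gives
\[
\kappa(\xi_nu)\geq\kappa(u)+\delta_1+\dots+\delta_n>M\qquad\text{for all }n.
\]
Thus $\kappa(\xi_nu)\to\infty$ for all such pairs $(\xi,u)$. The random variables $\kappa(\xi_nu)$ are almost surely finite and identically distributed, so they cannot tend to infinity with positive probability. Therefore $\mu\{\kappa>M+c\}=0$.
\end{proof}

\subsection{Contraction and the limit space}\label{sec_contraction}

We first show that contraction can be detected in the Schreier graphs. The \emph{displacement} of $g\in G$ is $\sup_{w\in\xo}\dist(w,g(w))$.

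\begin{lemma}\label{lem_contraction}
Suppose there is an integer $C$ such that, for every $g\in G$ and all sufficiently long words $v$, the displacement of $g|_v$ is at most $C$. Then $G$ is contracting.
\end{lemma}
\begin{proof}
Every element of $G$ has finitely many restrictions. So its restrictions at long words are restrictions of elements $g$ that satisfy $g|_v=g$ for a nonempty word $v$. It suffices to show that all such $g$ lie in one ball $S^N$. Fix $g$ and $v$, and put $p=v^\omega$ and $K=|S|^C$.

The map $\Phi(f)=f|_v$ is an endomorphism of $G_p$. Its periodic points form a subgroup $H$ whose elements have displacement at most $C$. So the orbits of $H$ in $\xo$ have at most $K$ points. A subgroup of $H$ with $j$ generators has at most $(K!)^j$ homomorphisms to the symmetric group of degree $K$, and these separate its elements. Its order is therefore at most $(K!)^{(K!)^j}$.

For $f\in G_p$ there is $k\geq1$ with $\Phi^{2k}f=\Phi^kf$. Then $\Phi^kf\in H$, and $f$ and $\Phi^kf$ have the same germ at $p$. So $G_p/G_p^0$ is a quotient of $H$, and the same bound holds for its subgroups with $j$ generators.

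Consider the preimage of $B(p,C)$ in $\germ_p$, and let $\widetilde B$ be its component containing the root. This is a regular covering of the graph $B(p,C)$, which has at most $K$ vertices and $K|S|$ edges. Its deck group is thus a subgroup of $G_p/G^0_p$ with at most $K|S|$ generators. Hence $|\widetilde B|\leq N$, where $N$ depends only on $C$ and $|S|$.

Write $g=s_n\cdots s_1$ with $s_i\in S$. For large $k$, all the elements $(s_i\cdots s_1)|_{v^k}$ have displacement at most $C$. Consecutive ones differ by a left factor from $S$. So their germs at $p$ form a path in $\widetilde B$ from the root to the germ of $g|_{v^k}=g$. Therefore $g$ has the same germ at $p$ as some $h\in S^N$. For large $k$ we get $g=g|_{v^k}=h|_{v^k}\in S^N$.
\end{proof}

\begin{proof}[Proof of $1\Rightarrow2$ in Theorem~\ref{th_main}]
By Proposition~\ref{prop_uniform}, there are $R$ and a set $\Omega$ of full measure with the following property. For $u\in\Omega$ and $n\geq0$, the graph $Z_n=X^n\times\gr_u$ has two ends, and every ball of radius $R$ in it separates them. Fix $u\in\Omega$. The constants below do not depend on $u$ or $n$.

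\emph{Coordinates.} Take a two-sided geodesic joining the ends of $Z_n$. Every vertex lies within distance $R$ of it. Assign to each vertex a nearest point of the geodesic; each point is assigned to between $1$ and $|S|^R$ vertices. Listing the vertices in the order of the assigned points gives a bijection $\varphi_n:Z_n\to\mathbb{Z}$ that is bi-Lipschitz with a uniform constant $K$.

The map $f=\varphi_n\sigma\varphi_{n+1}^{-1}:\mathbb{Z}\to\mathbb{Z}$ is onto and exactly $d$-to-one. By Lemma~\ref{lem_qi}, for a uniform constant $K'$ we have
\[
|f(i)-f(i')|\leq K'|i-i'|,\qquad |i-i'|\leq K'(|f(i)-f(i')|+1).
\]
After changing the sign of $f$ if necessary, $f(i)\to+\infty$ as $i\to+\infty$. If $i<i'$ and $f(i')<f(i)$, then some $i''>i'$ satisfies $|f(i'')-f(i)|\leq K'$. Hence $i'-i\leq K'(K'+1)$. It follows that $f(i)\leq f(i')+c_1$ whenever $i<i'$, where $c_1=K'^2(K'+1)$.

So $[i,i']$ is mapped into $[f(i)-c_1,f(i')+c_1]$, and it contains the full preimage of the open interval $(f(i)+c_1,f(i')-c_1)$. Counting points shows that $f(i')-f(i)$ differs from $(i'-i)/d$ by a uniformly bounded amount.

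We can therefore compose $\varphi_n$, inductively in $n$, with affine maps of slope $\pm d^{-n}$ so as to obtain maps $\psi_n:Z_n\to\mathbb{R}$ with $\psi_0=\varphi_0$ and
\begin{gather}
|\psi_{n+1}(a)-\psi_n(\sigma a)|\leq c\,d^{-n},\label{eq_psi1}\\
K^{-1}\dist(a,b)\leq d^n|\psi_n(a)-\psi_n(b)|\leq K\dist(a,b),\label{eq_psi2}
\end{gather}
where $c$ is a uniform constant.

\emph{Contraction.} Let $g\in S^r$ and $v\in X^n$. Apply \eqref{eq_psi1} and \eqref{eq_psi2} to the vertices $vu$ and $g(vu)$ of $Z_n$. This gives
\[
\dist(u,g|_v(u))\leq K(Krd^{-n}+4c).
\]
For large $n$ the right side is at most an integer $C$ that does not depend on $g$. This holds for all $u\in\Omega$. The condition $\dist(u,g|_v(u))\leq C$ is closed in $u$, and $\Omega$ is dense, so it holds for all $u\in\xo$. By Lemma~\ref{lem_contraction}, $G$ is contracting.

\emph{The limit space.} Fix $u\in\Omega$ again and define
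\[
\Psi:\xmo\times Gu\to\mathbb{R},\qquad \Psi(\xi,y)=\lim_{n\to\infty}\psi_n(\xi_ny).
\]
By \eqref{eq_psi1}, the limit exists and differs from its $n$th term by at most $2cd^{-n}$. So $\Psi$ is continuous and proper, and it has dense image. It is therefore a closed surjection.

By \eqref{eq_psi2}, we have $\Psi(\xi,y)=\Psi(\xi',y')$ if and only if the distances $\dist(\xi_ny,\xi'_ny')$ are bounded. This happens if and only if some left-infinite path in $\nucl$ is labeled $\xi|\xi'$ and ends in a state taking $y$ to $y'$. Indeed, the states of such a path bound the distances. Conversely, suppose that elements of a fixed ball take $\xi_ny$ to $\xi'_ny'$. Their restrictions along $\xi_n$ enter $\nucl$ after a bounded number of steps, and compactness produces the path.

Consequently $\Psi$ induces a homeomorphism $\limG/G_u\to\mathbb{R}$. The natural map $\limG/G_u\to\limG/G$ is open, so we obtain a continuous open surjection $q:\mathbb{R}\to\lims$ with countable fibers. The boundary of $q((t-\epsilon,t+\epsilon))$ is contained in $\{q(t-\epsilon),q(t+\epsilon)\}$. Thus $\lims$ is a nondegenerate continuum in which every point has arbitrarily small neighbourhoods with at most two boundary points. Every such continuum is an arc or a circle \cite[Chapter~IX]{Nadler}.
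\end{proof}

\subsection{The classification}\label{sec_classification}

\begin{proof}[Proof of $2\Rightarrow3$ in Theorem~\ref{th_main}]
We first show that a point $\eta\in\limG$ has trivial stabilizer unless $\pi(\eta)$ is an endpoint of $\lims$. Let $v\in X^n$, with stabilizer $G_v$. By \eqref{eq_tensor} and transitivity on $X^n$, the map $\eta'\mapsto\pi(\eta'\otimes v)$ is onto, and its fibers are the $G_v$-orbits. So the compact space $\limG/G_v$ is homeomorphic to $\lims$.

The natural map $\limG/G_v\to\lims$ is thus a continuous open map between one-dimensional manifolds, possibly with boundary. Such a map has no local extremum at a point lying over a non-endpoint, and is therefore injective near that point. Let $\eta\cdot h=\eta$, and take $\eta'$ close to $\eta$ with trivial stabilizer. The points $\eta'$ and $\eta'\cdot h$ are close to $\eta$ and have the same image in $\lims$. Hence they have the same image in $\limG/G_v$, so $h\in G_v$. As $v$ is arbitrary, $h=1$.

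So, away from the endpoints of $\lims$, the map $\pi$ is a regular covering with group $G$.

\emph{The circle.} Here $\limG$ is a connected covering of a circle, so $G=\langle a\rangle$ is infinite cyclic. The stabilizer of a letter $x$ is $\langle a^d\rangle$, and self-replication forces $a^d|_x=a^{\pm1}$. Put $m_j=a^{j-1}\cdot x$ for $1\leq j\leq d$. Then $a\cdot m_j=m_{j+1}$ for $j<d$, and $a\cdot m_d=m_1\cdot a^{\pm1}$. So $a$ becomes an adding machine.

\emph{The interval.} The preimage of the open interval is the disjoint union of the translates of one lift $I^\circ$. By properness, a point over an endpoint of $\lims$ has arbitrarily small open neighbourhoods that are invariant under its stabilizer and disjoint from their other translates. A terminal segment of $I^\circ$ lies in a single translate of such a neighbourhood. So $I^\circ$ has a limit at each end, and its closure $I$ is an arc mapped homeomorphically onto $\lims$.

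Let $e_0,e_1$ be the endpoints of $I$, and let $A_0,A_1$ be their stabilizers, which are finite. The translates of $I$ form a locally finite closed cover of the connected space $\limG$, and $I$ meets $I\cdot g$ only when $g\in A_0\cup A_1$. Hence $G=\langle A_0,A_1\rangle$. For $\eta,\eta'\in I$, formula \eqref{eq_tensor} becomes
\begin{equation}\label{eq_I}
\eta\otimes m=\eta'\otimes m'\quad\Longleftrightarrow\quad\eta=\eta'\ \text{ and }\ m'=g\cdot m\ \text{ for some $g$ fixing }\eta .
\end{equation}

For $x\in X$ the map $\eta\mapsto\pi(\eta\otimes x)$ is injective on $I$, by \eqref{eq_I}. So the image of $I^\circ$ contains no endpoint of $\lims$, and $I^\circ\otimes x$ lies in one translate of $I^\circ$. Choose $m_x=x\cdot g_x$ such that the arc $I_x=I\otimes m_x$ lies in $I$.

Every point of $\limG$ has the form $(\eta\otimes m_x)\cdot h$ with $\eta\in I$, and $I$ meets each orbit once. So the arcs $I_x$ cover $I$. By \eqref{eq_I}, two different arcs can meet only at a point $e_i\otimes m_x=e_i\otimes m_y$. Number the letters so that $I_1,\ldots,I_d$ are consecutive, with division points $e_0=t_0,t_1,\ldots,t_d=e_1$. Then there is an alternating sequence $(\varepsilon_j)$ such that
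\[
t_{j-1}=e_{\varepsilon_{j-1}}\otimes m_j,\qquad t_j=e_{\varepsilon_j}\otimes m_j .
\]

Let $g\in A_i$ and $g\cdot m_x=m_y\cdot h$. Then $e_i\otimes m_x=(e_i\otimes m_y)\cdot h$. Both $e_i\otimes m_x$ and $e_i\otimes m_y$ lie in $I$, so they are the same point $t_j$, where $\varepsilon_j=i$, and $h$ fixes $t_j$. There are two cases.

If $0<j<d$, then $x,y\in\{j,j+1\}$ and $h=1$. By \eqref{eq_I}, some element of $A_i$ takes $m_j$ to $m_{j+1}$.

If $j=0$, then $x=y=1$ and $h\in A_0$. Conversely, each $h\in A_0$ satisfies $e_i\otimes m_1=e_i\otimes(m_1\cdot h)$. By \eqref{eq_I}, it is then the restriction at the letter $1$ of an element of $A_i$. The case $j=d$ is symmetric.

These are the conditions of Definition~\ref{def_folding}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th_main}]
$3\Rightarrow4$. For a cyclic group this is clear. For a folding group, let $f_x$ be the affine map of $[0,1]$ onto $[\frac{x-1}{d},\frac{x}{d}]$ taking $\varepsilon_{x-1}$ to $\frac{x-1}{d}$ and $\varepsilon_x$ to $\frac{x}{d}$. Put $f_{x_1\ldots x_n}=f_{x_n}\circ\dots\circ f_{x_1}$, and put $A_t=\{1\}$ for $0<t<1$. Definition~\ref{def_folding} and induction on $|v|$ give
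\[
f_{g(v)}(t)=f_v(t),\qquad g|_v\in A_{f_v(t)}\qquad\text{for all }t\in[0,1],\ g\in A_t,\ v\in X^* .
\]
The intervals $f_v([0,1])$, $v\in X^n$, have disjoint interiors. By the first equality, the orbits of $A_0$ and of $A_1$ on $X^n$, and hence on $\xo$, have at most two points. So every vertex of the infinite connected graph $\gr_w$ has at most two neighbours with respect to $A_0\cup A_1$.

The second relation shows that an element of $A_0\cup A_1$ has at most two nontrivial restrictions on each level. So this automaton is bounded, as is the automaton of an adding machine.

$4\Rightarrow1$. The initial vertices of the rays form a Borel set meeting each of these orbits exactly once. So the rays have measure zero.

The statement about one end follows from Proposition~\ref{prop_one_two}.
\end{proof}

For contracting groups the exceptional set is small in a stronger sense.

\begin{cor}
Let $G$ be contracting, and suppose that $\lims$ is neither a circle nor an interval. Then there is a word $v$ such that $\gr_w$ and $\germ_w$ have one end whenever $v$ occurs in $w$ infinitely often.
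\end{cor}
\begin{proof}
By Theorem~\ref{th_main} and Lemma~\ref{lem_reset}, the subshift $\mathscr{R}_2$ of Theorem~\ref{th_regular} is not all of $\xo$. So it omits some word $v$. The graph $\gr_w$ has no more ends than its finite covering $\germ_w$.
\end{proof}

\section{Cut-points of limit spaces}\label{sec_cut}

In this section $G$ is contracting. A point $t$ is a \emph{local cut-point} if $V\setminus t$ is disconnected for some connected open neighbourhood $V$ of $t$.

\subsection{Punctured limit spaces almost surely}

The next theorem extends the description of typical punctured limit spaces in \cite[Section~4]{BDN}. The passage from cut-points to ends is an instance of the duality used in \cite{BDN} and \cite{MNZ}.

\begin{theor}\label{th_cut}
Let $G$ be a contracting self-replicating automaton group. If $\lims$ is neither a circle nor an interval, then the local cut-points of $\lims$ have measure zero. Consequently, $\lims\setminus t$ is connected for almost all $t$, unless $\lims$ is an interval.
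\end{theor}
\begin{proof}
We adopt the assumptions of Section~\ref{sec_assumptions}. Suppose that local cut-points do not have measure zero. Then one of them is $\pi(\eta)$, where $\eta=[\xi\cdot1]$ and $\xi$ contains all finite words. The stabilizer of $\eta$ is trivial, so $\pi$ is a local homeomorphism at $\eta$. Thus $\eta$ has a connected open neighbourhood $V$ such that $V\setminus\eta$ is a disjoint union of nonempty open sets $V_1,V_2$. Both sets $V_i\cup\{\eta\}$ are connected.

For a vertex $z=(v,g)$ of the graph $X^n\times G$, let $\tile_z$ be the image of $\xmo v\cdot g$ in $\limG$. These compact \emph{tiles} form a locally finite cover of $\limG$. Their diameters tend to zero as $n\to\infty$, uniformly on compact sets. By the definition of $\limG$, two tiles of level $n$ meet exactly when the corresponding vertices are equal or adjacent.

Put $z_n=(\xi_n,1)$ and fix $r>R=2\ell+1$. For large $n$, the union of the tiles indexed by $B(z_n,r+2\ell)$ lies in $V$ and contains neither $V_1$ nor $V_2$. Only tiles indexed by $B(z_n,1)$ can contain $\eta$.

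Let $R<\dist(z,z_n)\leq r$. The union of the tiles indexed by $B(z,2\ell)$ is a compact subset of $V_1\sqcup V_2$. So each of its subtiles of sufficiently high level lies in $V_1$ or in $V_2$. By Lemma~\ref{lem_cell}, any two subtiles of $\tile_z$ of such a level are joined by a chain of these. Hence $\tile_z$ itself lies in one set $V_i$, and we give $z$ the colour $i$. Adjacent vertices receive the same colour.

The tiles meeting $V_i\cup\{\eta\}$ span a connected subgraph that contains $z_n$ and leaves $B(z_n,r)$. Therefore $B(z_n,r)\setminus B(z_n,R)$ has two components, one of each colour, joining the spheres of radii $R+1$ and $r$.

Let $w$ be any regular sequence. The stabilizer of $z_n$ is $\{g:g(\xi_n)=\xi_n,\ g|_{\xi_n}=1\}$. So $B(z_n,r)$ is isomorphic to the ball $B(w,r)$ of $\gr_w$ as soon as $\xi_n$ begins with a long enough prefix of $w$. This happens for infinitely many $n$. As $r$ is arbitrary, $\gr_w\setminus B(w,R)$ has at least two infinite components. By Theorem~\ref{th_main}, the space $\lims$ is a circle or an interval.
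\end{proof}

\subsection{Deciding the existence of local cut-points}

We use two results of \cite{MNZ} on finitely generated contracting self-replicating groups. By their Theorem~B, the maximum of $\Ends(\germ_w)$ over $w\in\xo$ equals the largest number of components of $V\setminus\eta$, where $\eta\in\limG$ and $V$ is a connected neighbourhood of $\eta$. By their Corollary~C, a just-infinite branch group in this class has Property FW if and only if $\limG$ has no local cut-point.

\begin{cor}\label{cor_decide}
There is an algorithm which, given an automaton generating a contracting self-replicating group $G$, computes the maximum of $\Ends(\germ_w)$, decides whether $\limG$ has a local cut-point, and decides whether the conditions of Theorem~\ref{th_main} hold. If $G$ is known to be branch and just-infinite, the algorithm decides whether $G$ has Property FW.
\end{cor}
\begin{proof}
The maximum is the largest $k$ with $\mathscr{R}_k\neq\emptyset$. It can be computed by Theorem~\ref{th_regular} and the bound in Proposition~\ref{prop_shell}. The statements on cut-points and Property FW then follow from \cite{MNZ}. If $\mathscr{R}_2=\xo$, then almost all $\gr_w$ have at least two ends. Otherwise $\mathscr{R}_2$ omits a word, and $X^*\mathscr{R}_2$ has measure zero. So the conditions of Theorem~\ref{th_main} hold exactly when $\mathscr{R}_2=\xo$.
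\end{proof}

\section{Examples}\label{sec_examples}

We write $g=(g|_0,\ldots,g|_{d-1})\tau$, where $\tau$ is the permutation induced by $g$ on $X=\{0,\ldots,d-1\}$.

\subsection{Non-contracting groups}

Suppose that a self-replicating automaton group contains an element $g$ of infinite order with $g(v)=v$ and $g|_v=g$ for a nonempty word $v$. Then $g^k|_v=g^k$ for all $k$, so the group is not contracting. By Theorem~\ref{th_main}, almost all its Schreier graphs have one end. An example is the group generated by $a=(1,a)(0,1)$ and $b=(b,a)$, whose Schreier graphs have intermediate growth \cite{BCDN}.

\subsection{Iterated monodromy groups of rational maps}

The iterated monodromy group of a post-critically finite rational map of degree at least two is finitely generated, contracting and self-replicating, and its limit space is the Julia set \cite[Section~6.4]{Nek}. In general it is not generated by a bounded automaton. Theorems~\ref{th_regular} and~\ref{th_three} apply to all these groups. Almost all their Schreier graphs have one end, unless the Julia set is a simple closed curve or an arc.

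\subsection{Two cyclic groups}

The group generated by $a=(a^2,1,a^{-1})(0,1,2)$ is given in \cite{BDN} as an example of an unbounded automaton with two-ended Schreier graphs. Here $a^3=(a,a,a)$, so the action is equivalent to that of the ternary adding machine. This shows that Theorem~\ref{th_main} has to be stated up to equivalence.

Finally, let $a=(a,a,1)(0,1,2)$, so that $a^3=(a^2,a^2,a^2)$. By induction on $n$, the element $a^k$ is transitive on $X^n$ whenever $k$ is prime to $3$. Thus $\langle a\rangle$ is level-transitive, and all its Schreier graphs are lines. It is not self-replicating, because the stabilizer of a letter restricts onto $\langle a^2\rangle$. The groups in condition 3 of Theorem~\ref{th_main} are self-replicating, and equivalence preserves this property. So the implication $1\Rightarrow3$ fails if self-replication is weakened to level-transitivity.

\end{document}
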